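\documentclass{article}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\findemo}{\hfill$\Box$\medskip}

\begin{document}

\title{Torsion and division points on semi-abelian varieties:\\ the Hindry--Ratazzi formula for $1$-motives}
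\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrulefill

\medskip

\noindent\textbf{Abstract:} Let $G$ be a semi-abelian variety over a number field $K$, and let $\Gamma$ be a finitely generated subgroup of $G(K)$. We determine the optimal exponent in the bound for the order of $(G(L)/\Gamma)_{\tors}$ in terms of $[L:K]$. The formula is unconditional when written with $\ell$-adic monodromy groups. It extends to Galois modules obtained from a $1$-motive by tensor operations, Brauer groups for instance. For an abelian variety $A$, the known optimal exponent for $A(L)_{\tors}$ remains valid for the larger group $(A(L)/\Gamma)_{\tors}$; for non-split semi-abelian varieties the two exponents can be arbitrarily far apart. When the abelian quotient of $G$ is a product of varieties of type $\GSp$, we prove that the largest order attained in degree at most $D$ is asymptotic to $C(D\log\log D)^{\gamma}$.

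\hrulefill

\section{Introduction}

Let $K\subset\C$ be a number field and let $G\neq0$ be a semi-abelian variety over $K$, an extension of an abelian variety $A$ by a torus of dimension $t$. For a subgroup $\Gamma$ of $G(K)$ and a finite extension $L/K$, the order of $(G(L)/\Gamma)_{\tors}$ is the index of $\Gamma$ in its saturation in $G(L)$. When $\Gamma$ is torsion-free, this group contains $G(L)_{\tors}$.

\medskip

\noindent\textbf{Definition.} Put
\[T_{G,\Gamma}(D)=\sup_{[L:K]\le D}\big|(G(L)/\Gamma)_{\tors}\big|,\qquad
\gamma(G,\Gamma)=\inf\{x>0\mid T_{G,\Gamma}(D)\ll D^x\},\qquad \gamma(G)=\gamma(G,0).\]

\noindent Earlier work concerns the case $G=A$, $\Gamma=0$. Masser proved that $\gamma(A)\le\dim A$. Hindry and Ratazzi conjectured that $\gamma(A)$ is the maximum of $2\dim B/\dim\MT(B)$ over the nonzero abelian subvarieties $B$ of $A_{\C}$, where $\MT$ denotes the Mumford--Tate group. They proved this for the following class.

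We call $A$ a \emph{product of type $\GSp$} if it is $K$-isogenous to $\prod_iA_i^{n_i}$, where the $A_i/K$ are pairwise non-isogenous over $\overline K$, of dimensions $g_i$, and have open Galois image in $\GSp_{2g_i}(\Q_\ell)$ for every $\ell$. We allow $A=0$. By theorems of Serre, Pink and Hall (see \cite[\S1]{HR}), the condition on the image holds if $\End_{\overline K}A_i=\Z$ and either $g_i$ lies outside an explicit set $\{4,10,16,32,\dots\}$, or $A_i$ has a semistable fibre of toric dimension one. For such a product, \cite[Th\'eor\`eme 1.6]{HR} reads
\begin{equation}\label{hr}
\gamma(A)=\max_{I\neq\emptyset}\ \frac{2\sum_{i\in I}n_ig_i}{1+\sum_{i\in I}(2g_i^2+g_i)}.
\end{equation}
Le Fourn, Lombardo and Zywina \cite{LLZ} later related $\gamma(A)$, for every $A$, to the $\ell$-adic monodromy groups. They deduced the Hindry--Ratazzi conjecture from the Mumford--Tate conjecture, and showed that the two conjectures, taken for all abelian varieties, are equivalent. For elliptic curves, Breuer \cite{Breuer} proved the bound $(D\log\log D)^{\gamma}$ and showed that it is sharp along a tower of fields. Clark and Pollack \cite{CP} computed the corresponding upper limit for the family of CM elliptic curves.

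We go beyond these results in two ways. We compute the exponent for arbitrary $G$ and $\Gamma$, where the monodromy groups are no longer reductive. For type $\GSp$ we also replace the exponent by an asymptotic formula.

\medskip

\noindent\textbf{Convention.} In every $1$-motive $M=[Y\to G]$ below, Galois acts trivially on $Y$, the torus is split, and the $\ell$-adic monodromy groups of $A$ are connected. This holds after a finite extension of $K$, which does not change $\gamma(G,\Gamma)$ for a fixed $\Gamma$.

\medskip

\noindent\textbf{Notation.} Write $\Gal_L=\Gal(\overline K/L)$, $V_M=H_1(M,\Q)$ and $P=\MT(M)$. The Galois action is a homomorphism $\rho:\Gal_K\to P(\Af)$ (see Section \ref{galois}). Let $P_\ell\subset P_{\Q_\ell}$ be the Zariski closure of the $\ell$-adic image. If a connected algebraic group $Q$ acts on $V\ne0$ with no nonzero fixed vector, let $Q|W$ be its image in $\GL(W)$ for a subrepresentation $W$, and put
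\begin{equation}\label{slope}
s(Q,V)=\max_{W\neq0\text{ subrepresentation}}\ \frac{\dim W}{\dim (Q|W)} .
\end{equation}

\begin{theo}\label{main}
Let $M$ be a $1$-motive over $K$, let $V\ne0$ be a representation of $P$ over $\Q$, and let $\Lambda\subset V$ be a lattice such that $\Lambda\otimes\widehat\Z$ is Galois stable. Suppose that none of the spaces $V_\ell=V\otimes\Q_\ell$ has a nonzero Galois invariant vector, and put $\gamma=\max_\ell s(P_\ell,V_\ell)$. There is a constant $c$ such that, for large $D$,
\[D^{\gamma}\ll\sup_{[L:K]\le D}\big|(V/\Lambda)^{\Gal_L}\big|\ll D^{\gamma+c/\log\log D}.\]
If $A$ satisfies the Mumford--Tate conjecture, then $\gamma=s(P,V)$.
\end{theo}

\begin{cor}\label{onemot}
Let $\Gamma\subset G(K)$ be finitely generated and torsion-free, and let $M=[\Gamma\to G]$. Then $\gamma(G,\Gamma)=\max_\ell s(P_\ell,V_M\otimes\Q_\ell)$. If $A$ satisfies the Mumford--Tate conjecture, then
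\begin{equation}\label{formula}
\gamma(G,\Gamma)=\max_{0\ne N\subset M_{\C}}\frac{\dim H_1(N,\Q)}{\dim\MT(N)},
\end{equation}
where $N$ runs over the sub-$1$-motives.
\end{cor}

\noindent The restriction to torsion-free groups is harmless: if $\Gamma=\Gamma_0\oplus\Gamma_{\tors}$, then $T_{G,\Gamma}=T_{G,\Gamma_0}/|\Gamma_{\tors}|$. The next theorem describes how the exponent depends on $\Gamma$. It includes the group $G(K)$ itself, which has infinite rank when $t>0$.

\begin{theo}\label{gamma}
\begin{enumerate}
\item If $G$ is isogenous to $A\times\Gm^t$, then $\gamma(G,\Gamma)=\gamma(G)$ for every finitely generated $\Gamma$. In particular, every abelian variety satisfies
\[\big|(A(L)/A(K))_{\tors}\big|\ll_{\varepsilon}[L:K]^{\gamma(A)+\varepsilon}.\]
\item Let $S$ be a finite set of places such that $\mathcal O_S$ is principal and $G$ extends to an extension $\mathcal G$ of an abelian scheme by $\Gm^t$ over $\mathcal O_S$. Then $\gamma(G,G(K))=\gamma(G,\mathcal G(\mathcal O_S))$.
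\item There are pairs $(G,\Gamma)$ over number fields, with $\Gamma$ finitely generated, such that $\gamma(G)=1$ and $\gamma(G,\Gamma)$ is arbitrarily large.
\end{enumerate}
\end{theo}

\noindent We now return to the varieties of \cite{HR}.

\begin{theo}\label{asym}
Suppose that $A$ is a product of type $\GSp$, and let $\Gamma\subset G(K)$ be finitely generated and torsion-free. Let $\gamma$ be the number \eqref{formula}; it equals \eqref{hr} if $G=A$. There is a constant $C>0$, given by \eqref{constant} below, such that
\[T_{G,\Gamma}(D)\sim C\,(D\log\log D)^{\gamma}\qquad(D\to\infty).\]
\end{theo}

\begin{cor}\label{explicit}
Let $A$ be principally polarized of dimension $g$. Suppose that the Galois image has finite index $i_A$ in $\GSp_{2g}(\widehat\Z)$ and that every $A[\ell]$ is an irreducible Galois module. With $\gamma_0$ denoting Euler's constant,
\[\max_{[L:K]\le D}|A(L)_{\tors}|\sim\big(i_A\,e^{\gamma_0}\,\zeta(2)\zeta(4)\cdots\zeta(2g)\,D\log\log D\big)^{2g/(2g^2+g+1)}.\]
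\end{cor}

\noindent Section \ref{examples} gives further explicit exponents. For example, the optimal exponent for $\Br(A_{\overline K})^{\Gal_L}$ is $1-1/g$ when $A$ is simple of type $\GSp$ and dimension $g\ge2$. We prove no new case of the Mumford--Tate conjecture. By \cite{LLZ}, removing that hypothesis from \eqref{formula} would amount to proving it.

\medskip

\noindent Section \ref{groups} collects lemmas on slopes and on indices of fixers, none of which assumes reductivity. Section \ref{galois} describes the Galois image of a $1$-motive, starting from theorems of Jossen and Ribet. Section \ref{exponent} proves Theorems \ref{main} and \ref{gamma}, and Section \ref{gsp} treats type $\GSp$.

\section{Group lemmas}\label{groups}

\subsection{Slopes}

Let $\mathfrak g$ and $V\neq0$ be finite-dimensional vector spaces over a field $k$, with a linear map $\mathfrak g\to\End(V)$. For a subspace $W\subset V_{\bar k}$, let $r(W)$ be the rank of $\mathfrak g_{\bar k}\to\Hom(W,V_{\bar k})$. The \emph{slope} is $s=\max_{W\ne0}\dim W/r(W)$. If $s$ is finite, we call $W$ \emph{extremal} when $\dim W=s\,r(W)$.

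For the Mumford--Tate group of an abelian variety, the last assertion of the next lemma is in \cite[\S3]{LLZ}.

\begin{lemma}\label{sub}
If $s$ is finite, a sum of extremal subspaces is extremal, so there is a largest one, $V^*$. Suppose that $k$ has characteristic zero and that $\mathfrak g$ is the Lie algebra of a connected group $Q$ acting on $V$ with $V^Q=0$. Then $s$ is finite, $V^*$ is a subrepresentation defined over $k$, and $s=s(Q,V)$.
\end{lemma}
\demo The number $r(W)$ is the codimension of the annihilator $\mathfrak a(W)\subset\mathfrak g_{\bar k}$. We have $\mathfrak a(W+W')=\mathfrak a(W)\cap\mathfrak a(W')$ and $\mathfrak a(W\cap W')\supset\mathfrak a(W)+\mathfrak a(W')$. The nonnegative function $\phi=s\,r-\dim$ therefore satisfies
\[\phi(W+W')+\phi(W\cap W')\le\phi(W)+\phi(W'),\]
which gives the first assertion. In the second, $r(W)=0$ forces $W=0$, so $s$ is finite. Being unique, $V^*$ is stable under $Q(\bar k)$ and $\Gal(\bar k/k)$. Finally, $r(W)=\dim(Q|W)$ for a subrepresentation $W$. \findemo

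\noindent The \emph{profile} is the set of pairs $(a,b)$, with $b\le\dim\mathfrak g$, for which some $W\subset V_{\bar k}$ has $\dim W=a$ and $r(W)\le b$. It determines $s$ and $\dim V^*$, and it is unchanged by extension of $k$.

\begin{lemma}\label{family}
Consider a family of linear maps $\mathfrak g\to\End(V)$, given by a matrix of regular functions on a scheme $X$ of finite type over $\Z$. If the profile is locally constant on $X_{\Q}$, then it is locally constant on $X_{\Z[1/N]}$ for some $N$.
\end{lemma}
\demo Since Grassmannians are proper, the points whose profile contains $(a,b)$ form a closed set $Z$. Let $Z'$ be the closure of its complement. By hypothesis $Z\cap Z'$ has empty generic fibre, so it lies over finitely many primes. Invert these primes for each of the finitely many pairs $(a,b)$. \findemo

\subsection{Counting lemmas}

Let a profinite group $\Pi$ act continuously on a discrete torsion abelian group. For a finite subgroup $H$, let $\Pi_H$ be its pointwise fixer. Given a real number $\gamma>0$, put
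\[d(H)=(\Pi:\Pi_H),\qquad R(H)=|H|/d(H)^{\gamma}.\]
The first lemma is the measuring argument of Chermak and Delgado \cite{CD}.

\begin{lemma}\label{cd}
On the subgroups of a finite $\Pi$-module, the maximum of $R$ is attained at a $\Pi$-stable subgroup.
\end{lemma}
\demo From $\Pi_{H+H'}=\Pi_H\cap\Pi_{H'}$ and $\Pi_{H\cap H'}\supset\Pi_H\Pi_{H'}$ we get $d(H+H')d(H\cap H')\le d(H)d(H')$. Hence $R(H+H')R(H\cap H')\ge R(H)R(H')$. A sum of maximizers is thus a maximizer, and the largest maximizer is stable. \findemo

\noindent In the next two lemmas, $\Lambda$ is a lattice in a $\Q_\ell$-vector space $V$, and $H$ is a finite subgroup of $V/\Lambda$.

\begin{lemma}\label{small}
Let $\Pi\subset\GL(\Lambda)$ be a closed subgroup whose Lie algebra has slope at most $\gamma$. Then $R(H)$ is bounded independently of $H$.
\end{lemma}
\demo Let $\Pi(a)$ be the subgroup of elements congruent to $1$ modulo $\ell^a$. For a subspace $W\subset V$ and $0\le a\le b$, let $n(W,a,b)$ be the number of maps $W\cap\Lambda\to\Lambda/\ell^b\Lambda$ induced by elements of $\Pi(a)$. We claim that
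\begin{equation}\label{orbit}
n(W,a,b)\ge\ell^{(b-a-c)\dim W/\gamma}
\end{equation}
with $c$ independent of $W,a,b$. By compactness of the Grassmannian, it is enough to prove this for $W$ near a given $W_0\ne0$.

We use the norms defined by $\Lambda$. Let $r=r(W_0)\ge\dim W_0/\gamma$. Choose $X_1,\dots,X_r$ in $\Lie\Pi\cap\End(\Lambda)$ with independent restrictions to $W_0$, and put $X(u)=\sum u_iX_i$. There is $c_1\ge0$ such that $\|X(u)|_W\|\ge\ell^{-c_1}\|u\|$ for all $u\in\Q_\ell^r$ and all $W$ near $W_0$. If $c_2$ is large and $u\ne u'$ lie in $\ell^{c_2}\Z_\ell^r$, then $\exp X(u)\in\Pi$ and
\[\|\exp X(u)-\exp X(u')-X(u-u')\|<\ell^{-c_1}\|u-u'\|.\]
So the elements $\exp X(u)$ with $u\in\ell^{a+c_2}\Z_\ell^r$ lie in $\Pi(a)$, and two of them induce the same map only if $\|u-u'\|\le\ell^{c_1-b}$. This proves \eqref{orbit} with $c=c_1+c_2$, the case $b-a<c$ being trivial.

Choose a basis $(e_i)$ of $\Lambda$ such that $H$ is generated by the $\ell^{-m_i}e_i$, with $m_i\ge0$. Let $a_1<\dots<a_k$ be the distinct positive $m_i$, and put $a_0=0$. Let $W_j$ be spanned by the $e_i$ with $m_i\ge a_j$. Then $|H|=\prod_j\ell^{(a_j-a_{j-1})\dim W_j}$. The group $\Pi(a_{j-1})$ fixes $H[\ell^{a_{j-1}}]$, and $H[\ell^{a_j}]$ contains the image of $\ell^{-a_j}(W_j\cap\Lambda)$. Therefore
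\[d(H[\ell^{a_j}])\ge n(W_j,a_{j-1},a_j)\;d(H[\ell^{a_{j-1}}]).\]
Multiply these inequalities and use \eqref{orbit}. As $k\le\dim V$, we get $R(H)\le\ell^{c(\dim V)^2}$. \findemo

\noindent For large $\ell$ we need a uniform statement. We identify $(V/\Lambda)[\ell]$ with $\Lambda/\ell\Lambda$.

\begin{lemma}\label{large}
Let $\mathcal Q\subset\GL_{m,\Z_\ell}$ be a smooth closed subgroup scheme with connected fibres, acting on $\Lambda$. Let $\Pi\subset\mathcal Q(\Z_\ell)$ be a closed subgroup of index at most $b$, where $m\le b<\ell$. Suppose that $\mathcal Q_{\overline\F_\ell}$ and its action are given by polynomials of degree at most $b$ in the matrix entries and $\det^{-1}$. Define $r$ using the action of $\Lie\mathcal Q_{\F_\ell}$ on $\Lambda/\ell\Lambda$.
\begin{enumerate}
\item For every subspace $W\subset\Lambda/\ell\Lambda$ we have $d(W)\ge c\,\ell^{r(W)}$, where $c>0$ depends only on $b$.
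\item If the slope of $\Lambda/\ell\Lambda$ is at most $\gamma$, then $R(H)\le R(H[\ell])\le c^{-\gamma}$ for every $H$.
\end{enumerate}
\end{lemma}
\demo Let $q$ be the relative dimension of $\mathcal Q$. The fixer of $W$ in $\mathcal Q_{\F_\ell}$ has Lie algebra of dimension $q-r(W)$, so its dimension is at most $q-r(W)$. By B\'ezout's theorem it has at most $b^{m^2+1}\ell^{q-r(W)}$ points over $\F_\ell$. The connected group $\mathcal Q_{\F_\ell}$ has at least $(\ell-1)^q$ points, and they all lift to $\Z_\ell$. This proves 1.

The kernel of $\mathcal Q(\Z_\ell)\to\mathcal Q(\F_\ell)$ is a pro-$\ell$ group, so it lies in $\Pi$ because $b<\ell$. Put $W_j=\ell^{j-1}(H[\ell^j])$, so that $|H|=\prod_{j\ge1}|W_j|$. Let $j\ge2$. By smoothness, each $X\in\Lie\mathcal Q_{\F_\ell}$ comes from an element of $\Pi$ which acts on $H[\ell^j]$ by $x\mapsto x+X(\ell^{j-1}x)$. This element fixes $H[\ell^{j-1}]$. Hence
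\[d(H[\ell^j])/d(H[\ell^{j-1}])\ge\ell^{r(W_j)}\ge|W_j|^{1/\gamma}.\]
This gives the first inequality in 2, and the second follows from 1. \findemo

\section{Mumford--Tate group and Galois image of a $1$-motive}\label{galois}

\subsection{Reminders}

The group $P$ is the Tannakian group of the mixed Hodge structure $V_M$. Its unipotent radical $U$ is the subgroup acting trivially on the weight-graded pieces, and $P_A=P/U$ is $\MT(A)$ \cite{An1}. We fix a Levi decomposition $P=U\rtimes P_A$. The group $[U,U]$ is central in $U$, since it lowers weights by $2$.

Let $\Pi=\rho(\Gal_K)$, and let $\Pi_\ell$ and $\Pi_{A,\ell}$ be the $\ell$-adic Galois images for $M$ and $A$. Let $\cP_{A,\ell}$ be the Zariski closure of $\Pi_{A,\ell}$ over $\Z_\ell$, with generic fibre $P_{A,\ell}$. If $A=0$, then $P_A=\Gm$ and the cyclotomic character takes the place of the representation of $A$; facts (b) and (c) below are then elementary. We use the following known results.

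\begin{enumerate}
\item[(a)] For a $1$-motive over a finitely generated subfield of $\C$, one has $\Lie\Pi_\ell\subset\Lie P_{\Q_\ell}$ \cite{Bry,Jo}. Over a number field, $\Lie\Pi_\ell$ contains $\Lie U_{\Q_\ell}$ (Jossen \cite{Jo}).

\item[(b)] (Serre \cite{Se}.) After a finite extension of $K$, the adelic image for $A$ is $\prod_\ell\Pi_{A,\ell}$. It contains the homotheties $u^k$, $u\in\widehat\Z^\times$, for some fixed $k\ge1$. The monodromy groups of an abelian variety over a finitely generated subfield of $\C$ all become connected over one finite extension.

\item[(c)] (See \cite[\S2]{LLZ}, which rests on work of Bogomolov, Faltings, Larsen--Pink, Wintenberger and Zywina.) The group $P_{A,\ell}$ is reductive. The index of $\Pi_{A,\ell}$ in $\cP_{A,\ell}(\Z_\ell)$ is finite and bounded independently of $\ell$. There are finitely many reductive subgroup schemes $\mathcal R_i\subset\GL_{2\dim A,\Z}$ such that, for large $\ell$, the group $\cP_{A,\ell}$ is conjugate over $\Z_\ell^{\mathrm{nr}}$ to one of them.

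\item[(d)] (Ribet \cite{Ri}; in this form, \cite[Theorem 1]{Be} and \cite[Appendix A]{BHP}.) Let $G'$ be the product of an abelian variety and a split torus over a number field $K'$. Let $p\in G'(K')$, and let $G''$ be the identity component of the Zariski closure of $\Z p$. Then the Kummer homomorphism of $p$, from $\Gal_{K'(G'_{\tors})}$ to the full Tate module $\widehat T(G')$, has image commensurable with $\widehat T(G'')$.
\end{enumerate}

\noindent The group $P_\ell$ is an extension of $P_{A,\ell}$ by a unipotent group, so it is connected under our convention. By (a) and (c), $\rho$ takes values in $P(\Af)$, and
\begin{equation}\label{Pl}
P_\ell=U_{\Q_\ell}\rtimes P_{A,\ell},\qquad\Lie\Pi_\ell=\Lie P_\ell .
\end{equation}

\subsection{The unipotent radical}

We need (a) for all primes at once. We obtain this by reduction to (d).

\begin{lemma}\label{real}
Let $V$ be a representation of $P$ with Hodge types among $(0,0)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$, and let $\Lambda\subset V$ be a lattice. There is a $1$-motive $M'$ over a finite extension $K'/K$ with $\widehat T(M')\simeq\Lambda\otimes\widehat\Z$ as weight-filtered $\Gal_{K'}$-modules. If the part of $\Lambda$ of negative weight is a direct sum of pure Hodge structures, then the semi-abelian part of $M'$ can be taken of the form $B\times\Gm^s$.
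\end{lemma}
\demo By \cite[\S10.1]{De}, $\Lambda$ is the Hodge realization of a complex $1$-motive $M''$, which is of the stated form in the second case. It descends to a finitely generated field $F\supset K$. By (b), we may assume that $M_F\oplus M''$ satisfies the convention. The Mumford--Tate group of this sum is $P$, acting on $V_M\oplus V$. By (a), $\Gal(\overline F/F)$ therefore acts on $\widehat T(M'')$ through $\rho$. Spread $M''$ out over a smooth $K$-variety with function field $F$, and let $M'$ be the fibre at a closed point. \findemo

\begin{prop}\label{open}
The group $\Pi\cap U(\Af)$ is open in $U(\Af)$. After a finite extension of $K$, one has $\Pi=\prod_\ell\Pi_\ell$.
\end{prop}
\demo The quotient $U^{\ab}\rtimes P_A$ of $P$ acts on $U^{\ab}\oplus\Q$ by $(u,g)(x,y)=(gx+yu,y)$. The Hodge structure $U^{\ab}$ is a subquotient of the part of $\End(V_M)$ of negative weight, so its types are among $(-1,0)$, $(0,-1)$, $(-1,-1)$. It is a sum of pure Hodge structures because $U$ acts trivially on it. Lemma \ref{real} gives a number field $K'$ and a $1$-motive
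\begin{equation}\label{aux}
M'=[\Z\to G'=B\times\Gm^s],\qquad1\mapsto p=(p_0,z_1,\dots,z_s),
\end{equation}
with $\widehat T(G')\otimes\Q=U^{\ab}(\Af)$.

If $\sigma\in\Gal_{K'}$ and $\rho_\ell(\sigma)\in U(\Q_\ell)$, then the $\ell$-adic Kummer cocycle of $p$ sends $\sigma$ to the class of $\rho_\ell(\sigma)$ in $U^{\ab}(\Q_\ell)$. These values lie in $V_\ell(G'')$, with $G''$ as in (d). By (a) they span $V_\ell(G')$. Hence $G''=G'$.

Put $\Omega=K'(A_{\tors},\mu_\infty)$ and $\Delta=\rho(\Gal_\Omega)\subset U(\Af)$. The field $\Omega$ contains $K'(G'_{\tors})$. Apply (d) to the point $(p,0,1)$ of $G'\times A\times\Gm$. It shows that $\Delta$ has open image in $U^{\ab}(\Af)$. The commutator defines a surjective linear map $\bigwedge^2U^{\ab}\to[U,U]$. Consequently
\begin{equation}\label{comm}
\text{the closure of $[\Delta,\Delta]$ is open in $[U,U](\Af)$.}
\end{equation}
The two statements together show that the compact group $\Delta$ is open in $U(\Af)$.

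Extend $K$ as in (b). Then $\Pi$ and $\prod\Pi_\ell$ have the same image in $P_A(\Af)$, and both meet $U(\Af)$ in compact open subgroups. So $\Pi$ is open in $\prod\Pi_\ell$. It therefore contains an open subgroup which is a product, and we pass to the corresponding extension. \findemo

\subsection{Reduction modulo $\ell$}

Let $V$ and $\Lambda$ be as in Theorem \ref{main}. Over some $\Z[1/N]$, the Zariski closures in $\GL(H_1(M,\Z))$ give a decomposition $\cP=\cU\rtimes\cP_A$ of smooth group schemes with connected fibres, and $\cP$ acts on $\Lambda[1/N]$. For large $\ell$ put $\cP_\ell=\cU_{\Z_\ell}\rtimes\cP_{A,\ell}$.

\begin{prop}\label{modl}
For large $\ell$, we have $\Pi_\ell=\cU(\Z_\ell)\rtimes\Pi_{A,\ell}$, and Lemma \ref{large} applies to $\Pi_\ell\subset\cP_\ell(\Z_\ell)$ with $b$ independent of $\ell$. Moreover, $\Lie\cP_\ell$ has the same profile on $\Lambda/\ell\Lambda$ as on $V_\ell$.
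\end{prop}
\demo The first sentence follows from Proposition \ref{open} and (c), since conjugation does not raise the degrees of the equations of $\mathcal R_i$.

Write $\mathfrak u,\mathfrak p,\mathfrak r_i$ for the Lie algebras of $\cU,\cP_A,\mathcal R_i$. Enlarging $N$, we may view $\mathfrak p$ as a direct summand of $\mathfrak{gl}=\mathfrak{gl}_{2\dim A}$. Let $X_i$ be the closed subscheme of $\GL_{2\dim A}$ over $\Z[1/N]$ defined by the condition $h\mathfrak r_ih^{-1}\subset\mathfrak p$. It carries the family of maps
\[\mathfrak u\oplus\mathfrak r_i\to\mathfrak u\oplus\mathfrak p\to\End(\Lambda),\qquad(u,x)\mapsto u+hxh^{-1}.\]

We check that the profile is locally constant on $X_i(\C)$, using Richardson's tangent space argument \cite{Rich}. Let $\mathbf x=(x_1,\dots,x_k)$ be a basis of $\mathfrak r_i$, and let $Z$ be the intersection of its conjugacy class with $\mathfrak p_{\C}^k$. Since $P_A$ is reductive, there is a $P_A$-stable decomposition $\mathfrak{gl}_{\C}=\mathfrak p_{\C}\oplus\mathfrak m$. A tangent vector to $Z$ at $\mathbf x'$ has the form $[y+y',\mathbf x']$ with $y\in\mathfrak p_{\C}$ and $y'\in\mathfrak m$, and it lies in $\mathfrak p_{\C}^k$. This forces $[y',\mathbf x']=0$. Hence the $P_A(\C)$-orbits are open in $Z$. Conjugation by $P_A(\C)$ preserves $\mathfrak u$, and so preserves the profile. This proves local constancy.

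By (c), for large $\ell$ the action of $\Lie\cP_\ell$ is the member of one of these families at a point of $X_i(\Z_\ell^{\mathrm{nr}})$. Lemma \ref{family} finishes the proof. \findemo

\section{Computation of the invariant $\gamma$}\label{exponent}

\subsection{The general formula}

\noindent\textit{Proof of Theorem \ref{main}}: The numbers $s(P_\ell,V_\ell)$ take finitely many values, so $\gamma$ is well defined. The supremum to be estimated is that of $|H|$ over the finite subgroups $H\subset V/\Lambda$ with $d(H)\le D$. Both inequalities are insensitive to a finite extension of $K$. So we may assume that $\Pi=\prod\Pi_\ell$.

For the lower bound, choose $\ell$ and a nonzero subrepresentation $W\subset V_\ell$ with $\dim W=\gamma q$, where $q=\dim(P_\ell|W)$. The image of $W\cap\ell^{-n}(\Lambda\otimes\Z_\ell)$ in $V/\Lambda$ is a group $H_n$ of order $\ell^{n\gamma q}$. Galois acts on $W$ through a compact $\ell$-adic Lie group of dimension $q$, so $d(H_n)\le C'\ell^{nq}$ for some $C'$. Take the largest $n$ with $C'\ell^{nq}\le D$.

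For the upper bound, write $H=\bigoplus H_\ell$. Then $d(H)=\prod d(H_\ell)$ and $R(H)=\prod R(H_\ell)$. By Proposition \ref{modl} and Lemmas \ref{sub} and \ref{large}, there are $\ell_0$ and $c_0\in(0,1)$ such that
\[R(H_\ell)\le c_0^{-\gamma}\quad\text{and}\quad d(H_\ell)\ge c_0\ell\qquad\text{whenever $\ell>\ell_0$ and $H_\ell\ne0$.}\]
The number $\omega$ of such primes satisfies $c_0^{\omega}\,\omega!\le D$, so $\omega\ll\log D/\log\log D$. For $\ell\le\ell_0$, the number $R(H_\ell)$ is bounded, by \eqref{Pl} and Lemma \ref{small}. Thus $|H|\ll c_0^{-\gamma\omega}D^\gamma$, as required.

Finally, suppose that $A$ satisfies the Mumford--Tate conjecture. Then \eqref{Pl} gives $P_\ell=P_{\Q_\ell}$ for all $\ell$. By Lemma \ref{sub}, the number \eqref{slope} is unchanged by extension of scalars. \findemo

\noindent\textit{Proof of Corollary \ref{onemot}}: For $\Lambda=H_1(M,\Z)$, the Galois module $V_M/\Lambda$ is $(G(\overline K)/\Gamma)_{\tors}$. Suppose that $\sigma$ fixes the class of a point $x$ in this module. Then $\sigma x-x$ is a torsion point lying in $\Gamma$, hence is zero. Therefore
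\[(V_M/\Lambda)^{\Gal_L}=(G(L)/\Gamma)_{\tors}.\]
For $L=K$ this group is finite, because the saturation of $\Gamma$ lies in a group of $S$-integral points, which is finitely generated. So $V_M\otimes\Q_\ell$ has no nonzero invariants, and Theorem \ref{main} applies. By \cite[\S10.1]{De}, the subrepresentations of $V_M$ are the spaces $H_1(N,\Q)$, and $P|H_1(N,\Q)=\MT(N)$. \findemo

\subsection{Part 1 of Theorem \ref{gamma}}

We may take $\Gamma$ torsion-free, and then $\gamma(G,\Gamma)\ge\gamma(G)$. Fix $\ell$ and work over $\overline\Q_\ell$. Let $W$ be a subrepresentation of $V_M\otimes\overline\Q_\ell$, and let $W^-$ be its intersection with $H_1(G,\overline\Q_\ell)$. Put $Q=P_\ell|W$ and $Q^-=P_\ell|W^-$. The group $Q^-$ is reductive, by (c) and the hypothesis on $G$. We have $\dim W^-\le\gamma(G)\dim Q^-$.

The quotient $Y=W/W^-$ is a trivial representation. So the kernel $\mathfrak k$ of $Q\to Q^-$ is a $Q^-$-submodule of $\Hom(Y,W^-)$. The evaluation map
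\[Y\to\Hom_{Q^-}(\mathfrak k,W^-)\]
is injective. Indeed, if $\mathfrak k$ killed some $y\ne0$, the inverse image in $W$ of the line through $y$ would be a representation of $Q^-$. It would split, and give an invariant vector.

For an irreducible representation $E$ of $Q^-$, let $m_E$ and $k_E$ be its multiplicities in $W^-$ and in $\mathfrak k$. The group acting on $E^{m_E}$ has dimension at most $(\dim E)^2$. Hence $m_E\le\gamma(G)\dim E$, and
\[\dim Y\le\sum_Em_Ek_E\le\gamma(G)\dim\mathfrak k .\]
Adding the two bounds gives $\dim W\le\gamma(G)\dim Q$. We conclude by Corollary \ref{onemot}. \findemo

\subsection{Part 2 of Theorem \ref{gamma}}

We may assume $t\ge1$. Let $F\subset K^\times$ be the free abelian group on chosen generators of the nonzero primes of $\mathcal O_S$. As $\mathcal O_S$ is principal, $\mathcal G(\mathcal O_S)$ surjects onto $A(K)$. Thus $G(K)=\mathcal G(\mathcal O_S)\oplus F^{\oplus t}$. Let $\Gamma_0$ be a complement to the torsion in $\mathcal G(\mathcal O_S)$, and put $M=[\Gamma_0\to G]$ and $\gamma=\gamma(G,\Gamma_0)$. Clearly $\gamma(G,G(K))\ge\gamma$, and the torus shows that $\gamma\ge t$.

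Let $K_n$ be the field generated by all points $x$ with $nx\in\Gamma_0$. It is Galois over $K$, contains $\mu_n$, and is unramified outside $S$ and the places dividing $n$. Write $F_n$ for $F$ modulo $n$-th powers, and $\omega(n)$ for the number of primes dividing $n$.

\begin{lemma}\label{kummer}
The kernel of $F_n\to K_n^\times/K_n^{\times n}$ has order at most $C_1^{\omega(n)}$, with $C_1$ independent of $n$.
\end{lemma}
\demo By ramification, the kernel is supported on the places dividing $n$. It suffices to bound its exponent. We use the notation of \eqref{aux} and of the proof of Proposition \ref{open}. The positive integers $k_1,k_2,k_3$ below do not depend on $n$ or $a$.

Let $a\in F$ be an $n$-th power in $K_n$. Its Kummer character $\kappa_a:\Gal_\Omega\to\mu_n$ is $\Gal_{K'}$-equivariant and factors through $\Delta$. Let $\xi:\Delta\to\widehat T(G')$ be the Kummer homomorphism of $p$. It has open image, and by \eqref{comm} the closure of $[\Delta,\Delta]$ has finite index in its kernel. Hence $\kappa_a^{k_1}=\varphi\circ\xi$ for an equivariant homomorphism
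\[\varphi:\widehat T(B)\times\widehat\Z(1)^s\to\mu_n .\]
The restriction of $\varphi$ to $\widehat T(B)$ is an element of the finite group $B^\vee(K')_{\tors}$. So there is a monomial $z$ in $z_1,\dots,z_s$ such that $a^{k_2}/z$ is an $n$-th power in $\Omega$.

The class of $a^{k_2}/z$ in $H^1(K',\mu_n)$ therefore comes from $H^1(\Gal(\Omega/K'),\mu_n)$. By (b), $\Gal(\Omega/K')$ contains central elements acting on $\mu_n$ by $u^{2k}$, for all $u\in\widehat\Z^\times$. By Sah's lemma, every $u^{2k}-1$ kills this cohomology group, and these elements generate an open ideal of $\widehat\Z$. Thus $(a^{k_2}/z)^{k_3}$ is an $n$-th power in $K'$.

Finally, the $z_i$ are units outside $S$. Indeed, at a place outside $S$ and prime to $\ell$, the representation $T_\ell(M')$ is unramified, since it factors through $\rho_\ell$. Taking valuations, we see that $k_2k_3\,[K':K]!$ kills the class of $a$ in $F_n$. \findemo

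\noindent Let $H$ be a finite subgroup of $G(L)/(\Gamma_0\oplus F^{\oplus t})$, of exponent $n$. For a point $x$ representing an element of $H$, write $nx=y+(a_1,\dots,a_t)$ with $y\in\Gamma_0$ and $a_j\in F$. The $a_j$ define a homomorphism $H\to F_n^{\oplus t}$. Its kernel $H_0$ embeds in $(G(L_0)/\Gamma_0)_{\tors}$, where $L_0=L\cap K_n$.

Let $J\subset F_n$ be generated by all the $a_j$ as $x$ varies, so that $|H|\le|H_0|\,|J|^t$. The field $LK_n$ contains the $n$-th roots of the $a_j$. Kummer theory and Lemma \ref{kummer} give
\[|J|\le C_1^{\omega(n)}[LK_n:K_n]=C_1^{\omega(n)}[L:L_0].\]
Since $C_1^{t\omega(n)}\ll_\varepsilon|H|^\varepsilon$ and $t\le\gamma$, we obtain
\[|H|^{1-\varepsilon}\ll_\varepsilon[L_0:K]^{\gamma+\varepsilon}[L:L_0]^t\le[L:K]^{\gamma+\varepsilon}.\]
Hence $\gamma(G,G(K))\le\gamma$. \findemo

\subsection{Part 3 of Theorem \ref{gamma}}

The example is a form of the deficient points of Jacquinot and Ribet \cite{JR}. Take an elliptic curve $E$ without complex multiplication, over a number field where it has $m$ independent points. These points define a $1$-motive $M=[\Z^m\to E]$. With $X=H_1(E,\Q)$ and $Y=\Q^m$, we have
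\[V_M=X\oplus Y,\qquad P=\Hom(Y,X)\rtimes\GL(X),\qquad\dim P=2m+4\]
by \cite[Proposition 1]{An1}. The Mumford--Tate conjecture holds for $E$ by Serre's theorem. Consider
\[V={\textstyle\bigwedge^2}V_M={\textstyle\bigwedge^2}X\oplus(X\otimes Y)\oplus{\textstyle\bigwedge^2}Y.\]
The only vectors killed by $\Lie U=\Hom(Y,X)$ are those of $\bigwedge^2X=\Q(1)$, so $V^P=0$. By Lemma \ref{real}, $V$ is the Galois representation of a $1$-motive $[\Gamma\to G]$ over a number field. The map $\Gamma\to G$ is injective because there are no invariants. Theorem \ref{main} gives
\[\gamma(G,\Gamma)\ge\frac{\dim V}{\dim P}=\frac{m+1}{4}.\]
The representation attached to $G$ is $\bigwedge^2X\oplus(X\otimes Y)$. Each of its nonzero subrepresentations contains a nonzero $U$-invariant vector, so has the form $\bigwedge^2X\oplus(X\otimes Y')$ with $Y'\subset Y$. The ratio in \eqref{slope} is $1$ if $Y'=0$, and $(2k+1)/(2k+4)$ if $\dim Y'=k\ge1$. Hence $\gamma(G)=1$. \findemo

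\section{Torsion and division points for a product of type $\GSp$}\label{gsp}

Let $A$ be a product of type $\GSp$. By \cite[Th\'eor\`eme 1.4, Remarque 1.5]{HR} and the theorem of Serre recalled in \cite[\S1]{HR}, the group $P_A$ consists of the tuples in $\prod_i\GSp_{2g_i}$ with a common multiplier. Moreover, the Mumford--Tate conjecture holds for $A$, and over any finite extension of $K$ we have $\Pi_{A,\ell}=\cP_A(\Z_\ell)$ for large $\ell$.

Let $M=[\Gamma\to G]$, $V=V_M$, $\Lambda=H_1(M,\Z)$ and $\gamma=s(P,V)$. By Propositions \ref{open} and \ref{modl}, $\Pi$ is open in $P(\Af)$. So, for every sufficiently large finite set of primes $\Sigma$,
\begin{equation}\label{product}
\Pi=\Pi_\Sigma\times\prod_{\ell\notin\Sigma}\cP(\Z_\ell).
\end{equation}
Let $V^*$ be the largest extremal subspace of $V$, and put $q=\dim(P|V^*)$. Let $I^*$ be the set of $i$ such that $H_1(A_i,\Q)$ is a constituent of $V^*$. For a set of indices $I$, put
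\[\theta_I(\ell)=(1-\ell^{-1})\prod_{i\in I}\prod_{j=1}^{g_i}(1-\ell^{-2j}),\qquad\theta=\theta_{I^*}.\]
Let $H^*_\ell\subset\Lambda/\ell\Lambda=(V/\Lambda)[\ell]$ be the reduction of $V^*\cap\Lambda$. It has order $\ell^{\gamma q}$.

\subsection{If $H$ is an $\ell$-group}

\begin{prop}\label{local}
For large $\ell$ we have $d(H^*_\ell)=\ell^q\theta(\ell)$, and every finite $\ell$-subgroup $H$ of $V/\Lambda$ satisfies
\[R(H)\le R(H^*_\ell)=\theta(\ell)^{-\gamma}.\]
\end{prop}
\demo By Proposition \ref{modl}, the slope of $\Lambda/\ell\Lambda$ is $\gamma$, and its largest extremal subspace has dimension $\dim V^*$. Since $r(H^*_\ell)\le q$, this subspace is $H^*_\ell$, and $r(H_\ell^*)=q$.

Let $W\subset\Lambda/\ell\Lambda$ be stable under $\cP(\F_\ell)$. Its constituents are among $\F_\ell$, $\mu_\ell$ and the $A_i[\ell]$. Let $I$ be the set of indices $i$ that occur. The image of $\cP(\F_\ell)$ in $\GL(W)$ is an extension of its image on the semisimplification by an $\ell$-group. The image on the semisimplification has order $(\ell-1)\prod_{i\in I}|\mathrm{Sp}_{2g_i}(\F_\ell)|$, unless all constituents are trivial. Hence, for some integer $a$,
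\begin{equation}\label{order}
d(W)=\ell^a\theta_I(\ell),\qquad\text{or}\quad d(W)=\ell^a\ \text{ if all constituents are trivial.}
\end{equation}
For large $\ell$, part 1 of Lemma \ref{large} forces $a\ge r(W)$.

Take first $W=H^*_\ell$. It has a nontrivial constituent, since otherwise $V^*$ would be of type $(0,0)$ and fixed by $P$. Here $I=I^*$. Galois acts on $H_\ell^*$ through the $\F_\ell$-points of a fixed model of $P|V^*$, so $d(H^*_\ell)\ll\ell^q$. Thus $a=q$ for large $\ell$, which gives the first assertion.

By part 2 of Lemma \ref{large} and by Lemma \ref{cd}, the maximum of $R$ on finite $\ell$-groups is attained at a stable subspace $W\subset\Lambda/\ell\Lambda$. We have
\[1=R(0)\le R(W)\le c^{-\gamma}\ell^{\dim W-\gamma r(W)}.\]
The exponent of $\ell$ is at most $0$ and lies in a fixed finite set. For large $\ell$ it must be $0$. So $W$ is extremal, $W\subset H^*_\ell$, and $I\subset I^*$. Now \eqref{order} gives $d(W)\ge\ell^{r(W)}\theta(\ell)$, that is, $R(W)\le\theta(\ell)^{-\gamma}$. \findemo

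\subsection{If $H$ is arbitrary}

\noindent\textit{Proof of Theorem \ref{asym}}: If $G=A$, then $\gamma$ equals \eqref{hr} by part 1 of Theorem \ref{gamma}.

Choose $\Sigma$ so that \eqref{product} holds and so that, for $\ell\notin\Sigma$, Proposition \ref{local} applies and every nonzero $\ell$-group has $d\ge2$. Let $m_\Sigma$ be the supremum of $R(H)$ over the finite subgroups $H$ whose order is divisible only by primes of $\Sigma$. It is finite, by Lemma \ref{small} applied to the factors of an open product subgroup of $\Pi_\Sigma$. Put
\begin{equation}\label{constant}
C=m_\Sigma\Big(e^{\gamma_0}\prod_{\ell\in\Sigma}\theta(\ell)\prod_{i\in I^*}\zeta(2)\zeta(4)\cdots\zeta(2g_i)\Big)^{\gamma}.
\end{equation}
Mertens' theorem gives
\begin{equation}\label{mertens}
m_\Sigma\prod_{\ell\le y,\ \ell\notin\Sigma}\theta(\ell)^{-\gamma}\sim C(\log y)^{\gamma}\qquad(y\to\infty).
\end{equation}
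By \eqref{product}, both $d$ and $R$ are multiplicative for the decomposition $H=H_\Sigma\oplus\bigoplus_{\ell\notin\Sigma}H_\ell$.

Suppose that $d(H)\le D$. Then $H_\ell\ne0$ for at most $\log_2D$ primes $\ell\notin\Sigma$. The numbers $\theta(\ell)^{-\gamma}$ exceed $1$ and decrease with $\ell$. By Proposition \ref{local}, $R(H)$ is at most the left side of \eqref{mertens}, with $y$ the $\lfloor\log_2D\rfloor$-th prime outside $\Sigma$. As $\log y\sim\log\log D$, we get
\[|H|\le R(H)D^\gamma\le(C+o(1))(D\log\log D)^\gamma .\]

Conversely, fix $\varepsilon>0$ and choose $H_\Sigma$ with $R(H_\Sigma)\ge(1-\varepsilon)m_\Sigma$. Put $y=\log D/\log\log D$ and
\[H'=H_\Sigma\oplus\bigoplus_{\ell\le y,\ \ell\notin\Sigma}H^*_\ell .\]
Then $d(H')\le e^{O(y)}=D^{o(1)}$. Let $p$ be the largest prime with $p^q\,d(H')\le D$. For large $D$ we have $p>y$ and $p\notin\Sigma$, and the prime number theorem gives $p^q\,d(H')\sim D$. The group $H=H'\oplus H^*_p$ has $d(H)=d(H')\,p^q\theta(p)\le D$. By \eqref{mertens},
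\[|H|=R(H')\big(p^q\,d(H')\big)^\gamma\ge(1-\varepsilon-o(1))\,C\,(D\log\log D)^\gamma .\]
Letting $\varepsilon\to0$ finishes the proof. \findemo

\noindent\textit{Proof of Corollary \ref{explicit}}: Here $V^*=V$ and $q=2g^2+g+1$. As every $A[\ell]$ is irreducible, the finite Galois stable subgroups are the $A[n]$. Let $i_n$ be the index of the Galois image in $\GSp_{2g}(\Z/n\Z)$. Then
\[R(A[n])=\Big(i_n\prod_{\ell\mid n}\theta(\ell)^{-1}\Big)^\gamma .\]
We have $i_n\le i_A$, with equality when $n$ is a high power of $\prod_{\ell\in\Sigma}\ell$. Lemma \ref{cd} gives $m_\Sigma=(i_A\prod_{\ell\in\Sigma}\theta(\ell)^{-1})^\gamma$, which we substitute in \eqref{constant}. \findemo

\subsection{Explicit exponents}\label{examples}

Let $B$ be an abelian subvariety of $A$, and let $I(B)$ be the set of $i$ such that $A_i$ is an isogeny factor of $B$. The inverse image $G_B$ of $B$ in $G$ is classified by $t$ points of $B^\vee$. Let $r_i(B)$ be the rank of the subgroup of $A_i(\overline K)$ generated by the images of these points under all homomorphisms $B^\vee\to A_i$.

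\begin{cor}
If $A$ is a product of type $\GSp$, then
\[\gamma(G)=\max_{B\subset A}\ \frac{t+2\dim B}{1+\sum_{i\in I(B)}\big(2g_i^2+g_i+2g_ir_i(B)\big)}.\]
\end{cor}
\demo We apply \eqref{formula} with $\Gamma=0$. The action of $P$ on any nonzero subrepresentation determines the multiplier, which is its action on the homology of the torus. So adding the whole torus to a nonzero semi-abelian subvariety does not enlarge its Mumford--Tate group, and it suffices to consider the $G_B\neq0$.

The reductive quotient of $\MT(G_B)$ has dimension $1+\sum_{i\in I(B)}(2g_i^2+g_i)$. By duality and \cite[Proposition 1]{An1}, the unipotent radical has dimension $2\dim B'$, where $B'$ is the smallest abelian subvariety of $(B^\vee)^t$ containing a nonzero multiple of the classifying point. Since $\End A_i=\Z$, we have $\dim B'=\sum g_ir_i(B)$. \findemo

\noindent For $t=0$ this is \eqref{hr}. We end with two applications of Theorem \ref{main} in weight zero.

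\begin{cor}
The optimal exponent for $|\Br(X_{\overline K})^{\Gal_L}|$ in terms of $[L:K]$ is as follows.
\begin{enumerate}
\item If $X$ is a product of type $\GSp$ of dimension at least $2$, it is
\[\max_{I\ne\emptyset}\ \frac{\binom{2g_I}{2}-\sum_{i\in I}\binom{n_i+1}{2}}{\sum_{i\in I}(2g_i^2+g_i)},\qquad\text{where }g_I=\sum_{i\in I}n_ig_i .\]
For $X$ simple of dimension $g$, this equals $1-1/g$.
\item Let $X$ be any K3 surface, $E$ the endomorphism field of its rational transcendental Hodge structure, and $m$ the dimension of that structure over $E$. The exponent is $2/(m-1)$ if $E$ is totally real, and $2/m$ otherwise.
\end{enumerate}
\end{cor}
\demo In both cases the Kummer sequence gives $\Br(X_{\overline K})=V/\Lambda$, where $\Lambda=H^2(X(\C),\Z(1))/\mathrm{NS}(X_{\overline K})$ and $V=\Lambda\otimes\Q$.

In case 1, homotheties act trivially on $V$. Suppose that exactly the factors $\mathrm{Sp}_{2g_i}$ with $i\in I$ act nontrivially on a subrepresentation $W$. Then $\dim(P|W)$ is the displayed denominator. Moreover $W$ lies in the subrepresentation $V_I$ coming from $\prod_{i\in I}A_i^{n_i}$, whose dimension is the displayed numerator. Conversely, $\dim(P|V_I)$ is at most the denominator for every $I$. The formula follows.

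In case 2, the Kuga--Satake construction makes $V$ a representation of the Mumford--Tate group of an abelian variety, compatibly with Galois over a finite extension of $K$. The Mumford--Tate conjecture holds for $V$; see \cite{An2} for both facts. As $V$ is irreducible, Theorem \ref{main} and Lemma \ref{sub} give the exponent $\dim V/\dim\MT(V)$. We have $\dim V=m[E:\Q]$. By \cite{Za}, $\dim\MT(V)$ is $[E:\Q]\,m(m-1)/2$ if $E$ is totally real, and $[E:\Q]\,m^2/2$ otherwise. \findemo

\end{document}
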